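\documentclass[a4paper,10pt,reqno]{elsarticle}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Kelly--Ulam Conjecture for Two Types of Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zinchenko recently proved that a graph whose cards fall into two isomorphism classes is reconstructible. We give a short, self-contained proof. It applies to every graph on at least three vertices that has an equitable partition into two cells.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Deleting one vertex of a graph gives a \emph{card}, and the multiset of all cards, taken up to isomorphism, is the \emph{deck}. A graph is \emph{reconstructible} if every graph with the same deck is isomorphic to it. Kelly \cite{Kelly1942} and Ulam \cite{Ulam1960} conjectured that all graphs on three or more vertices are reconstructible. The known cases include:
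\begin{enumerate}
\item trees \cite{Kelly1957};
\item regular graphs and disconnected graphs (see \cite{BondyHemminger1977});
\item graphs on at most 13 vertices \cite{McKay2022}.
\end{enumerate}

Write $t(G)$ for the number of pairwise non-isomorphic cards of $G$. Zinchenko \cite{Zinchenko2026} added the case $t(G)=2$ to this list. His proof determines the global structure of a hypothetical counterexample. It shows that each card has exactly two extensions, proves a reconstruction theorem for modules by counting subgraphs, excludes an eigenvalue, and establishes the connectivity of two auxiliary graphs.

Our proof needs none of these steps. If $G\not\cong H$ have the same deck, then a copy of either graph can be turned into a copy of the other by changing only the edges at any prescribed vertex. We call this a \emph{switch}. We find vertices $u,x$ for which switching at $u$ and then at $x$ has the same effect as switching at $x$ alone, up to exchanging the names $u$ and $x$. This is absurd, since two switches preserve the isomorphism type and one switch changes it.

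The starting point is due to Zinchenko. The reduction in Section~\ref{s2} and the identities \eqref{eig} and \eqref{SS} come from \cite[Sections 2--4]{Zinchenko2026}. Identity \eqref{SW} and Lemma~\ref{minimal} adapt the counts in his Lemma~5.2 and Proposition~5.3. The proof of Proposition~\ref{overlap} uses local forms of arguments in his Lemma~7.1 and Theorem~9.1. The new ingredients are the choice of a switch of minimum weight, the exact overlap found in Proposition~\ref{overlap}, and the comparison of three switches in Section~\ref{s5}. Spectral methods in reconstruction are much older; see, for example, \cite{GodsilMcKay1981}. Everything we use is proved below.

\subsection{Organization of the paper}

Our goal is the following result of \cite{Zinchenko2026}.

\begin{thm}\label{main}
Every graph $G$ with at least three vertices and $t(G)=2$ is reconstructible.
\end{thm}

The hypothesis on the cards enters only through this consequence of it:
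\begin{itemize}
\item[(E)] $G$ has at most two distinct degrees, and vertices of equal degree have equally many neighbours of maximum degree.
\end{itemize}
Condition (E) says that $G$ has an equitable partition with at most two cells. The non-regular graphs satisfying it are called \emph{equitable biregular} in \cite{HKLQ2016}. Thus we prove a more general statement.

\begin{thm}\label{general}
Every graph with at least three vertices that satisfies \textup{(E)} is reconstructible.
\end{thm}

Section~\ref{s2} introduces switches and reduces the problem to degrees $d$ and $d+1$. Section~\ref{s3} derives two counting identities, which Section~\ref{s4} applies to switches of minimum weight. Section~\ref{s5} obtains the contradiction.

\subsection{Preliminaries}

We work with finite simple graphs on a fixed set $V$ of $n\ge3$ vertices. For a graph $X$, we write $A_X$ for its adjacency matrix and $a_X(u)$ for the column of $A_X$ indexed by $u$. Vectors are real functions on vertices, with the standard inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The indicators of $\{u\}$ and $V$ are $\varepsilon_u$ and $\mathbf 1$. For a statement $P$, its truth value is $[P]\in\{0,1\}$.

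\section{Reduction to two consecutive degrees}\label{s2}

\begin{lem}\label{deck}
Let $G$ and $H$ have the same deck (possibly $G=H$). Then they have the same number of edges and the same multiset of degrees. If $G-u\cong H-v$, then $u$ in $G$ and $v$ in $H$ have the same degree and the same number of neighbours of maximum degree.
\end{lem}

\begin{proof}
The claims about edges and degrees follow from
$$\sum_{u}|E(G-u)|=(n-2)|E(G)|,\qquad \deg_G u=|E(G)|-|E(G-u)|.$$
Let the maximum degree $\Delta$ be attained by $q$ vertices. A vertex $x\ne u$ has degree $\Delta$ in $G-u$ exactly when it has degree $\Delta$ in $G$ and is not adjacent to $u$. Hence $u$ has
$$q-[\deg_G u=\Delta]-\#\{x:\deg_{G-u}x=\Delta\}$$
neighbours of degree $\Delta$. The same formula holds for $v$ in $H$.
\end{proof}

\begin{cor}\label{implies}
If $t(G)=2$, then $G$ satisfies \textup{(E)}.
\end{cor}

\begin{proof}
Regular graphs satisfy (E). Otherwise, since a card determines the degree of the deleted vertex, there are exactly two degrees, each with one type of card. Now apply Lemma~\ref{deck} with $H=G$.
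\end{proof}

It remains to prove Theorem~\ref{general}. Suppose from now on that $G$ satisfies (E), that $H$ has the same deck, and that $G\not\cong H$. Let $\mathcal K$ be the set of labelled graphs on $V$ isomorphic to $G$ or to $H$.

A \emph{switch at $u$ from $X$ to $Y$} consists of a vertex $u$ and graphs $X,Y\in\mathcal K$ with $X-u=Y-u$ and $X\not\cong Y$. Its \emph{vector} is
$$z=a_X(u)-a_Y(u)\in\{-1,0,1\}^V,$$
and its \emph{size} is the number of entries of $z$ equal to $1$. The \emph{reverse} switch, from $Y$ to $X$, has vector $-z$.

\begin{lem}\label{exist}
For every $X\in\mathcal K$ and $u\in V$ there is a switch at $u$ from $X$ to some $Y$. The vector of any such switch satisfies
$$z\neq0,\qquad z(u)=0,\qquad \langle z,\mathbf 1\rangle=0,\qquad \deg_X-\deg_Y=z.$$
\end{lem}

\begin{proof}
The card $X-u$ is isomorphic to a card of whichever of $G,H$ is not isomorphic to $X$. Attaching $u$ to $X-u$ according to this isomorphism gives $Y$. Clearly $z\ne0$ and $z(u)=0$. Since $X$ and $Y$ have equally many edges, $u$ has the same degree in both, so $\langle z,\mathbf 1\rangle=0$. The degree of any other vertex $x$ drops by $z(x)$.
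\end{proof}

\begin{prop}[Reduction]\label{reduction}
There are integers $d,b,\theta$ such that every $X\in\mathcal K$ has degrees $d$ and $d+1$, and the $0/1$ vector $\chi_X=\deg_X-d\mathbf 1$ satisfies
\begin{equation}\label{equit}
A_X\chi_X=b\mathbf 1+\theta\chi_X.
\end{equation}
After replacing $G,H$ by their complements if necessary, $\theta\ge0$.
\end{prop}

\begin{proof}
A switch preserves the multiset of degrees and changes some degree by exactly $1$. So two consecutive degrees $d,d+1$ occur, and by (E) there are no others. The entry $(A_X\chi_X)(x)$ counts the neighbours of $x$ of degree $d+1$. By (E) and Lemma~\ref{deck} it depends only on the value $\chi_X(x)$, which gives \eqref{equit}.

The complements of $G$ and $H$ are non-isomorphic and have the same deck. In $\overline X$, the indicator of the vertices of larger degree is $\mathbf 1-\chi_X$. Let $p$ be their number. Using $A_X\mathbf 1=d\mathbf 1+\chi_X$, we get
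$$A_{\overline X}(\mathbf 1-\chi_X)=(p-1-d+b+\theta)\mathbf 1-\theta(\mathbf 1-\chi_X).$$
So the complements satisfy (E), with $-\theta$ in place of $\theta$.
\end{proof}

We assume henceforth that $\theta\ge0$. Vertices of degree $d$ are \emph{low}, and vertices of degree $d+1$ are \emph{high}.

\section{Counting identities}\label{s3}

In this section and the next, fix any $X\in\mathcal K$ and put $A=A_X$, $\chi=\chi_X$. For every vertex $u$, choose \emph{arbitrarily} one switch at $u$ from $X$, with vector $z_u$ and size $k_u\ge1$. Define
\begin{align*}
S_u&=\{y: z_u(y)\ne0\},\\
W_u&=\{y\ne u: y\text{ is a high neighbour or a low non-neighbour of }u\}.
\end{align*}
By Lemma~\ref{exist}, in a switch $u$ can lose only high neighbours and gain only low ones. Thus $S_u\subseteq W_u$, and $S_u$ consists of $k_u$ high vertices, where $z_u=1$, and $k_u$ low vertices, where $z_u=-1$. In particular,
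$$\langle z_u,z_x\rangle=|S_u\cap S_x|.$$
Note also that if $u$ and $x$ have different degrees, then exactly one of $x\in W_u$ and $u\in W_x$ holds.

\begin{lem}\label{identities}
For all distinct vertices $u$ and $x$,
\begin{gather}
Az_u=(\theta-\chi(u))z_u+k_u\varepsilon_u,\label{eig}\\
(\chi(x)-\chi(u))\,|S_u\cap S_x|=k_xz_u(x)-k_uz_x(u),\label{SS}\\
|S_u\cap W_x|=k_u+(\theta+1-\chi(u)-\chi(x))\,z_u(x).\label{SW}
\end{gather}
\end{lem}

\begin{proof}
Let the switch at $u$ lead to $Y$. Then $\chi-\chi_Y=z_u$ and $A-A_Y=z_u\varepsilon_u^{\mathsf T}+\varepsilon_uz_u^{\mathsf T}$. Subtracting the equations \eqref{equit} for $X$ and $Y$ gives
$$\theta z_u=Az_u+(A-A_Y)\chi_Y=Az_u+\chi_Y(u)z_u+\langle z_u,\chi_Y\rangle\varepsilon_u.$$
Here $\chi_Y(u)=\chi(u)$ and $\langle z_u,\chi_Y\rangle=\langle z_u,\chi-z_u\rangle=-k_u$, which proves \eqref{eig}.

Substituting \eqref{eig} into $\langle Az_u,z_x\rangle=\langle z_u,Az_x\rangle$ gives \eqref{SS}.

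For \eqref{SW}, let $x$ have $i$ high neighbours and $j$ low neighbours in $S_u$. Then
$$|S_u\cap W_x|=i+\bigl(k_u-j-[x\text{ is low and }x\in S_u]\bigr).$$
The bracket equals $-(1-\chi(x))z_u(x)$, and $i-j=(Az_u)(x)=(\theta-\chi(u))z_u(x)$.
\end{proof}

\section{Switches of minimum weight}\label{s4}

The \emph{weight} of a switch of size $k$ at $u$ is $k$ if $u$ is low, and $k-\theta$ if $u$ is high. A switch and its reverse have equal weight. Let $\kappa$ be the minimum weight over all switches between graphs of $\mathcal K$. Call a vertex $u$ of $X$ \emph{minimal} if the chosen switch at $u$ has weight $\kappa$, that is, if $k_u=\kappa+\theta\chi(u)$.

\begin{lem}\label{minimal}
Let $u$ be minimal and $x\in S_u$. Then $x$ is minimal. Moreover:
\begin{enumerate}
\item[(a)] if $u$ and $x$ have the same degree, then $u\in S_x$;
\item[(b)] otherwise $u\notin S_x$, and $S_u\cap W_x=S_u\cap S_x=S_x\cap W_u$ is a set of size $k_x$.
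\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{SS}, $k_xz_u(x)=k_uz_x(u)$. Hence $z_x(u)\neq0$ and $k_x=k_u$, so $x$ is minimal.

(b) Since $x\in W_u$, we have $u\notin W_x$, so $z_x(u)=0$. Also $z_u(x)=\chi(x)-\chi(u)$. Now \eqref{SS} and \eqref{SW} give
$$|S_u\cap S_x|=k_x,\qquad |S_x\cap W_u|=k_x,\qquad |S_u\cap W_x|=k_u+\theta z_u(x)=\kappa+\theta\chi(x).$$
The first set is contained in the other two, and $k_x\ge\kappa+\theta\chi(x)$ by the definition of $\kappa$. So the three sets coincide and $x$ is minimal.
\end{proof}

Call two vertices $u,x$ of different degrees \emph{linked} if $x\in S_u$ or $u\in S_x$. For minimal vertices $u,x$ of different degrees, \eqref{SS} and Lemma~\ref{minimal}(b) give two rules:
\begin{itemize}
\item[(L1)] if $S_u\cap S_x\neq\varnothing$, then $u$ and $x$ are linked;
\item[(L2)] if $u$ and $x$ are linked, then $S_u\cap W_x\subseteq S_x$ and $S_x\cap W_u\subseteq S_u$.
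\end{itemize}
We now obtain an analogue of (L2) for two low vertices. This is the only place where $\theta\ge0$ is needed.

\begin{prop}\label{overlap}
Let $u$ be a minimal low vertex and let $v\in S_u$ be low. Then
$$\langle z_u,z_v\rangle=\kappa-\theta-1.$$
\end{prop}

\begin{proof}
By \eqref{SW}, $|S_u\cap W_v|=\kappa-\theta-1$. Since $S_v\subseteq W_v$, it suffices to show that every $y\in S_u\cap W_v$ lies in $S_v$. By Lemma~\ref{minimal}, $v$ and $y$ are minimal, and $u\in S_v$.

\textbf{Step 1:} \emph{If $s$ is a minimal low vertex and $w\in S_s$ is high, then there is a minimal high vertex $x$ with $s,w\in S_x$.}

The vertex $w$ is minimal, so $S_w$ contains $\kappa+\theta\ge\kappa$ high vertices, all different from $w$. The set $S_s$ contains only $\kappa-1$ high vertices different from $w$. Hence there is a high vertex $x\in S_w\setminus S_s$. By Lemma~\ref{minimal}, $x$ is minimal and $w\in S_x$. Thus $w\in S_s\cap S_x$, and $s,x$ are linked by (L1). As $x\notin S_s$, we get $s\in S_x$.

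\textbf{Step 2:} \emph{Every high $y\in S_u\cap W_v$ lies in $S_v$.}

Step 1 gives a minimal high $x$ with $u,y\in S_x$. Since $u\in S_x\cap S_v$, the vertices $x,v$ are linked by (L1). By (L2), $y\in S_x\cap W_v\subseteq S_v$.

\textbf{Step 3:} \emph{Every low $y\in S_u\cap W_v$ lies in $S_v$.}

Step 1, applied to $y$ and any high vertex of $S_y$, gives a minimal high $x$ with $y\in S_x$. As in Step 2, it is enough to show that $x,v$ are linked. Since $y\in S_x\cap S_u$, the vertices $x,u$ are linked. So one of three cases occurs.
\begin{itemize}
\item If $u\in S_x$, then $u\in S_x\cap S_v$, and (L1) applies.
\item If $x\in S_u$ and $x\in W_v$, then $x\in S_v$ by Step 2.
\item If $x\in S_u$ and $v\in W_x$, then $v\in S_u\cap W_x\subseteq S_x$ by (L2).
\end{itemize}
In each case $x$ and $v$ are linked.
\end{proof}

\section{Contradiction from three switches}\label{s5}

\begin{proof}[Proof of Theorems~\ref{general} and \ref{main}]
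\textbf{Step 1:} \emph{Choosing the switches.}
Take a switch of weight $\kappa$, starting from a graph $X$, and choose switches from $X$ at all other vertices. Then $X$ has a minimal vertex. By Lemma~\ref{minimal} it has a minimal low vertex $u$, since every set $S_w$ contains a low vertex. Fix a high vertex $x\in S_u$.

Let the chosen switch at $u$ lead to $Y$, with vector $z$ and size $\kappa$. Let the chosen switch at $x$ lead to $X'$, with vector $z'$. By Lemma~\ref{minimal}(b), the latter has size $\kappa+\theta$, and
$$z(x)=1,\qquad z'(u)=0,\qquad \langle z,z'\rangle=\kappa+\theta.$$

Next choose switches from $Y$ at all vertices, taking at $u$ the reverse switch, with vector $-z$. Let the switch at $x$ lead from $Y$ to $Y'$, with vector $z''$. In $Y$ both $u$ and $x$ are low, $u$ is minimal, and $x$ is in the support of $-z$. By Lemma~\ref{minimal}(a) and Proposition~\ref{overlap}, applied to $Y$, the switch at $x$ has size $\kappa$, and
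$$z''(u)=-1,\qquad \langle -z,z''\rangle=\kappa-\theta-1.$$
There are only two isomorphism types in $\mathcal K$, and every switch changes the type. Hence $Y'\cong X\not\cong X'$. We will show that nevertheless $X'\cong Y'$.

\textbf{Step 2:} \emph{A linear relation.}
Put $Q=V\setminus\{u,x\}$, and let $f,g,h,\alpha,\beta$ be the restrictions to $Q$ of $z,z',z'',a_X(u),a_X(x)$, respectively. Our four graphs induce the same graph on $Q$; let $C$ be its adjacency matrix. Their remaining edges are as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
Graph & Neighbours of $u$ in $Q$ & Neighbours of $x$ in $Q$ & Edge $ux$\\
\hline
$X$ & $\alpha$ & $\beta$ & yes\\
$Y$ & $\alpha-f$ & $\beta$ & no\\
$X'$ & $\alpha$ & $\beta-g$ & yes\\
$Y'$ & $\alpha-f$ & $\beta-h$ & yes\\
\hline
\end{tabular}
\end{center}
The values of $z,z',z''$ at $(u,x)$ are $(0,1)$, $(0,0)$, $(-1,0)$. Step 1 therefore gives
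$$\|f\|^2=\|h\|^2=2\kappa-1,\qquad \|g\|^2=2(\kappa+\theta),$$
$$\langle f,g\rangle=\kappa+\theta,\qquad \langle f,h\rangle=\theta+1-\kappa.$$
Let $M=C-\theta I$. Restricting \eqref{eig} to $Q$, for $z$ and $z'$ in $X$ and for $z''$ in $Y$, we obtain
\begin{equation}\label{three}
Mf=-\beta,\qquad Mg=-g,\qquad Mh=\alpha-f.
\end{equation}
The coordinate $u$ of \eqref{eig} for $z'$ says that $\langle\alpha,g\rangle=0$. Since $M$ is symmetric,
$$\langle g,h\rangle=-\langle Mg,h\rangle=-\langle g,\alpha-f\rangle=\kappa+\theta.$$
Consequently
$$\|f+h-g\|^2=2(2\kappa-1)+2(\kappa+\theta)+2(\theta+1-\kappa)-4(\kappa+\theta)=0,$$
that is, $g=f+h$.

\textbf{Step 3:} \emph{The isomorphism.}
Applying $M$ to $g=f+h$ and using \eqref{three} gives $-g=-\beta+\alpha-f$. Hence
$$\beta-g=\alpha-f,\qquad \beta-h=\beta-g+f=\alpha.$$
By the last two rows of the table, exchanging $u$ and $x$ while fixing $Q$ pointwise is an isomorphism from $X'$ to $Y'$. This contradiction proves Theorem~\ref{general}, and Theorem~\ref{main} follows by Corollary~\ref{implies}.
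\end{proof}

\begin{thebibliography}{9}

\bibitem{BondyHemminger1977}
J.~A. Bondy, R.~L. Hemminger, Graph reconstruction---a survey, \emph{J. Graph Theory} 1 (1977), 227--268.

\bibitem{GodsilMcKay1981}
C.~D. Godsil, B.~D. McKay, Spectral conditions for the reconstructibility of a graph, \emph{J. Combin. Theory Ser. B} 30 (1981), 285--289.

\bibitem{HKLQ2016}
S. Hayat, J.~H. Koolen, F. Liu, Z. Qiao, A note on graphs with exactly two main eigenvalues, arXiv:1608.08702 (2016).

\bibitem{Kelly1942}
P.~J. Kelly, \emph{On Isometric Transformations}, Ph.D. thesis, University of Wisconsin, 1942.

\bibitem{Kelly1957}
P.~J. Kelly, A congruence theorem for trees, \emph{Pacific J. Math.} 7 (1957), 961--968.

\bibitem{McKay2022}
B.~D. McKay, Reconstruction of small graphs and digraphs, \emph{Australas. J. Combin.} 83 (2022), 448--457.

\bibitem{Ulam1960}
S.~M. Ulam, \emph{A Collection of Mathematical Problems}, Interscience, New York, 1960.

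\bibitem{Zinchenko2026}
M. Zinchenko, Two types of cards in Kelly-Ulam conjecture, arXiv:2611.13728 (2026).

\end{thebibliography}

\end{document}
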